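# Sublinear $(1+\epsilon)$-Approximate Matching from Sparse Ruzsa–Szemerédi Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of queries needed to estimate the size $\mu$ of a maximum matching. Bhattacharya, Kiss and Saranurak [STOC'23] reached ratio $1.5+\epsilon$ with $n^{2-\Theta(\epsilon^2)}$ queries. They later [FOCS'23] reached additive error $\epsilon n$ with $n^{2-\delta(\epsilon)}$ queries, but there $\delta(\epsilon)$ is at best exponentially small in $1/\epsilon$.

We give an algorithm whose query complexity is governed by the density of *ordered Ruzsa–Szemerédi* (ORS) graphs. Suppose that ORS graphs with linear-size matchings have only $n^{o(1)}$ matchings, which is the hypothesis under which dynamic matching is known to have $n^{o(1)}$ update time. Then:

- additive error $\epsilon n$ takes $n^{2-\Omega(\epsilon^2)}$ adjacency-matrix queries;
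- ratio $1+\epsilon$ takes $\tilde O_\epsilon(n+m/\mu^{\Omega(\epsilon^2)})$ adjacency-list queries.

In bipartite graphs both savings improve to $\Omega(\epsilon)$. It follows unconditionally that any lower bound of the form $n^{2-o(\epsilon^2)}$, or $n^{2-o(\epsilon)}$ for bipartite graphs, would prove that polynomially dense ORS graphs exist.

We do not remove the hypothesis, and our bounds concern queries rather than running time.

## 1 Introduction

The size of a maximum matching can be estimated after reading only a small part of a graph. This paper asks how the size of that part depends on the accuracy.

**The model.** The input $G=(V,E)$ has $n$ nodes, $m$ edges, maximum degree $\Delta$, average degree $d$ and maximum matching size $\mu(G)$. The nodes are known, and the edges are accessed in one of two ways. An *adjacency-matrix* query reveals whether a given pair is an edge. An *adjacency-list* query $(v,i)$ reveals the $i$-th neighbor of $v$, if there is one.

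A number $\tilde\mu\le\mu(G)$ is an $(\alpha,\beta)$-approximation if $\mu(G)\le\alpha\tilde\mu+\beta$. It is an $\alpha$-approximation if this holds with $\beta=0$. We write $\tilde O$ to hide polylogarithmic factors, $O_\epsilon$ to hide factors that depend only on $\epsilon$, and "whp" for probability $1-1/\mathrm{poly}(n)$.

Bhattacharya, Kiss and Saranurak [BKS23a] asked whether a $(1,\epsilon n)$-approximation can be found with $n^{2-\Theta(1)}$ queries. We now know that the saving in the exponent can be positive for each fixed $\epsilon$, and that it must tend to zero with $\epsilon$. The rate at which it does so is open.

> **Question 1.1.** Can a $(1,\epsilon n)$-approximation be found with $n^{2-\mathrm{poly}(\epsilon)}$ adjacency-matrix queries? Can a $(1+\epsilon)$-approximation be found with $\tilde O_\epsilon(n\Delta^{1-\mathrm{poly}(\epsilon)})$ adjacency-list queries?

**Previous Work.** Table 1 lists the closest results. In graphs of small degree, $\Delta^{O(1/\epsilon^2)}$ queries suffice [YYI12, LRY17]. For bipartite graphs, Cohen and Roghani [CR26] recently reduced this to $\Delta^{O(1/\epsilon)}$, matching the lower bound of [BRR23b].

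With no bound on the degree, Behnezhad [Beh21] obtained ratio $2+\epsilon$ in near-linear time. Ratio $1.5+\epsilon$, with a saving polynomial in $\epsilon$, was obtained independently in [BKS23a] and [BRR23a]. The algorithm of [BKS23b] reaches ratio $1$ with additive error $\epsilon n$. It performs a long sequence of boosting steps, each of which divides the saving by a constant, so its saving is at best exponentially small in $1/\epsilon$.

On the other side, for each $\delta>0$ some constant $\epsilon$ requires $n^{2-\delta}$ queries. This holds for adjacency lists [BRR24] and for the adjacency matrix [ABRR25].

| | Adjacency list | Adjacency matrix |
|---|---|---|
| [Beh21] | $2+\epsilon$ with $n$ queries | $(2,\epsilon n)$ with $n$ queries |
| [BKS23a] | $1.5+\epsilon$ with $n\Delta^{1-\Theta(\epsilon^2)}$ | $(1.5,\epsilon n)$ with $n^{2-\Theta(\epsilon^2)}$ |
| [BKS23b] | | $(1,\epsilon n)$ with $n^{2-\Omega_\epsilon(1)}$ |
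| **Here**, if $\kappa=0$ | $1+\epsilon$ with $n+nd^{1-\Omega(\epsilon^2)}$ | $(1,\epsilon n)$ with $n^{2-\Omega(\epsilon^2)}$ |
| **Here**, if $\kappa=0$, bipartite | $1+\epsilon$ with $n+nd^{1-\Omega(\epsilon)}$ | $(1,\epsilon n)$ with $n^{2-\Omega(\epsilon)}$ |

*Table 1: Query complexities, up to $\tilde O_\epsilon(1)$ factors. The constant $\kappa$ is defined in (1).*

**Our Results.** We tie Question 1.1 to a single extremal constant. Following Behnezhad and Ghafari [BG24], call a sequence of matchings $M_1,\dots,M_t$ an *ORS sequence* if, whenever $i<j$, no edge of $M_j$ has both endpoints in $V(M_i)$. Let $\mathrm{ORS}(N,r)$ be the greatest length of such a sequence on $N$ nodes in which every matching has at least $r$ edges. Define

$$\kappa:=\limsup_{N\to\infty}\frac{\log \mathrm{ORS}(N,N/16)}{\log N}\in[0,1].\tag{1}$$

The construction of [FLN+02, GKK12] gives $N^{\Omega(1/\log\log N)}$ matchings, which is consistent with $\kappa=0$. No upper bound below $N^{1-o(1)}$ is known. Pratt [Pra26] showed that, as far as polynomial density is concerned, the ordered notion is equivalent to the classical Ruzsa–Szemerédi one. If ORS sequences of linear-size matchings have length $N^{o(1)}$, then fully dynamic $(1+\epsilon)$-approximate matching has $n^{o(1)}$ update time [AKK25].

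> **Theorem 1.2.** There is an absolute constant $c>0$ such that the following holds for every $\epsilon\in(0,1/2)$ with $\kappa\le c\epsilon^4$, and so for every $\epsilon$ if $\kappa=0$. Let $\theta=\epsilon^2$, or $\theta=\epsilon$ if $G$ is promised to be bipartite. There are algorithms that whp return
> 1. a $(1,\epsilon n)$-approximation to $\mu(G)$ using $\tilde O_\epsilon(n^{2-\Omega(\theta)})$ adjacency-matrix queries, and
> 2. a $(1+\epsilon)$-approximation to $\mu(G)$ using $\tilde O_\epsilon\big(n+m/\mu(G)^{\Omega(\theta)}\big)\le\tilde O_\epsilon\big(n+nd^{1-\Omega(\theta)}\big)$ adjacency-list queries.

Under the hypothesis, the query bounds that [BKS23a] proved for ratio $1.5+\epsilon$ therefore suffice for ratio $1+\epsilon$, and the saving of [BKS23b] improves exponentially. The second part also gives a purely multiplicative guarantee with a bound in terms of the *average* degree. In [BKS23a] these two features belonged to different algorithms.

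Without any hypothesis, the theorem becomes a barrier to lower bounds.

> **Corollary 1.3.** There is an absolute constant $c'>0$ with the following property. Suppose that, for some fixed $\epsilon\in(0,1/2)$, no algorithm finds a $(1,\epsilon n)$-approximation with $O(n^{2-c'\theta})$ queries, in either one of the two models. Then $\mathrm{ORS}(N,N/16)\ge N^{\Omega(\epsilon^4)}$ for infinitely many $N$.

So a negative answer to Question 1.1 would also settle the density problem for Ruzsa–Szemerédi graphs. Stronger hard instances of the kind used in [BRR24, ABRR25] cannot give such an answer unless they also yield these graphs.

**Our Techniques.** We keep the template of [BKS23a], which builds on [Ber20]. One samples edges, derives from the sample a rule that selects a sparse subgraph of $G$, and runs a local algorithm on that subgraph. Their rule comes from an edge-degree constrained subgraph, and it loses a factor $1.5$. We need a rule that loses almost nothing.

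Call a pair $(A,B)$ of disjoint node sets a *rectangle*. If the sample has no edge between $A$ and $B$, then $G$ has few such edges, and we can afford to keep them all. The rectangle that matters is the one left over by a minimum vertex cover of the final subgraph. It depends on edges we have not seen. The algorithm of [BKS23b] locates the relevant node sets adaptively, and each round of adaptivity costs it a constant factor in the saving.

We instead prepare for *all* rectangles that the sample leaves empty. There may be exponentially many. The key observation is that a short list of them covers nearly all node pairs of each of the others. Build the list greedily, adding a rectangle whenever its uncovered pairs contain a large matching. These matchings form an ORS sequence, so the list is short. They consist of *pairs of nodes*, which need not be edges of $G$, and so the list can be computed without any further query.

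Two earlier ideas are close to this one. Goel, Kapralov and Khanna [GKK12] bounded matching sparsifiers by Ruzsa–Szemerédi density, and [BG24, AKK25] used the greedy ordered form of that argument. We use it in the same way to sparsify the sample. Those arguments apply to edges that the algorithm has seen. Covering a matrix by a greedy list of nearly empty rectangles is the idea behind the data structure of Larsen and Williams [LW17], who measure progress by the number of pairs covered. Measuring it by the size of a matching is what lets the list stand in for the unseen edges.

**Remarks.** Our result falls short of resolving Question 1.1 in two ways. First, it is conditional. The unconditional bounds in Section 4 involve $\mathrm{ORS}(\cdot,\cdot)$, and with the upper bounds on this quantity proved so far they do not improve on [BKS23b]. Second, the list of rectangles and the sparsifier of the sample are found by exhaustive search. This makes no queries, but it takes exponential time.

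The theorem extends to the earth mover's distance, for which Beretta and Rubinstein [BR24] gave an $n^{2-\Omega_\epsilon(1)}$ bound. The proof is in Appendix A.

> **Theorem 1.4.** Suppose that $\kappa\le c\epsilon^4$. Given query access to costs in $[0,1]$ between two sets of $n$ points, the minimum average cost of a perfect matching can be estimated whp within $\pm O(\epsilon)$ using $\tilde O_\epsilon(n^{2-\Omega(\epsilon)})$ queries.

## 2 Preliminaries

**Key Notations.** We identify an edge set with the graph that it forms. For a rectangle $(A,B)$ and an edge set $F$, let $F[A,B]$ be the edges of $F$ with one endpoint in $A$ and the other in $B$. The rectangle is *$F$-empty* if $F[A,B]=\emptyset$. A list $\mathcal C$ of rectangles *covers* the ordered pair $(a,b)$ if $a\in A$ and $b\in B$ for some $(A,B)\in\mathcal C$.

We use König's theorem throughout: in a bipartite graph, a maximum matching and a minimum vertex cover have the same size. Note also that deleting edges from the matchings of an ORS sequence leaves an ORS sequence.

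We rely on the following two results.

**Theorem 2.1** ([LRY17, CR26]). Let $H$ have $N$ nodes and maximum degree at most $D\ge2$, and let $\epsilon\in(0,1/2)$. There is a randomized local algorithm that, given a node, reports its mate or reports that it is unmatched. With probability at least $0.9$, all its answers agree with one matching of size at least $(1-\epsilon)\mu(H)$. Each call makes $(D/\epsilon)^{O(1/\theta)}\mathrm{polylog}(N)$ adjacency-list queries to $H$. Here $\theta=\epsilon^2$ in general [LRY17], and $\theta=\epsilon$ if $H$ is bipartite [CR26].

**Theorem 2.2** ([Beh21]). With $\tilde O(n)$ adjacency-list queries one can whp find $\lambda$ such that $\lambda\le\mu(G)\le3\lambda$.

## 3 A Schematic Algorithm

The algorithm in Figure 1 works on a loopless multigraph $\Gamma$ with node set $W$, where $N:=|W|\ge2$. It takes an integer $1\le r\le N/2$ and a rate $p\in(0,1]$. It accesses $\Gamma$ in two ways.

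- It receives one *sample* $K$, which contains each edge of $\Gamma$ independently with probability at least $p$.
- It may *scan* a node, which reveals all edges of $\Gamma$ at that node.

Throughout this section, let $\rho:=\mathrm{ORS}(2N,r)$, so that $\rho\ge1$. The algorithm does not need to know $\rho$.

> 01. $K'\leftarrow\emptyset$ and $\mathcal C\leftarrow\emptyset$.
> 02. **While** some $K'$-empty rectangle $(A,B)$ has $\mu(K[A,B])\ge r$:
> 03. &emsp; Add to $K'$ a matching of $r$ edges from $K[A,B]$.
> 04. **While** there is a $K$-empty rectangle $(A,B)$ in which the pairs of $A\times B$ not covered by $\mathcal C$ contain a matching of size $r$:
> 05. &emsp; Append $(A,B)$ to $\mathcal C$.
> 06. Let $t:=\max\{1,\,|K'|/r,\,|\mathcal C|\}$ and $D:=\lceil 8tN/(pr)\rceil$.
> 07. Define $U:=\bigcup_{(A,B)\in\mathcal C}\Gamma[A,B]$ and $H:=K'\cup U$, merging parallel edges.
> 08. Define $H_{small}$ by deleting from $H$ all edges at nodes of $H$-degree greater than $D$.
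> 09. Draw $\Theta((N/r)^2)$ random nodes, and call the algorithm of Theorem 2.1 on $H_{small}$ at each. Let $\phi$ be the fraction reported as matched.
> 10. **Return** $\max\{0,\ \phi N/2-r\}$.

*Figure 1: SCHEMATIC-ALGO$(\Gamma,r,p,\epsilon)$. The sets in steps 07 and 08 are never listed in full.*

Steps 01–06 look only at the sample. We first show that both loops are short.

**Lemma 3.1.** We have $t\le\rho$.

*Proof.* In each loop we obtain one matching per iteration, and this matching joins the two sides of that iteration's rectangle $(A_i,B_i)$. Take a left copy and a right copy of $W$. Represent a pair $(a,b)\in A_i\times B_i$ of the $i$-th matching by an edge from the left copy of $a$ to the right copy of $b$. This gives matchings $M_1,M_2,\dots$ of size $r$ on $2N$ nodes. Every left-to-right edge with both endpoints in $V(M_i)$ represents a pair in $A_i\times B_i$.

Consider the loop of step 04, and let $i<j$. The pairs of $M_j$ were uncovered when they were chosen, so none of them lies in $A_i\times B_i$. Hence $M_1,M_2,\dots$ is an ORS sequence.

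Now consider the loop of step 02, and again let $i<j$. The rectangle $(A_j,B_j)$ was $K'$-empty at a time when $K'$ contained the $i$-th matching. So no pair of $M_i$ lies in $A_j\times B_j$, and the reversed sequence is an ORS sequence.

Each loop therefore has at most $\rho$ iterations. ∎

**Lemma 3.2.** With probability at least $0.97$, every $K$-empty rectangle contains fewer than $3N/p$ edges of $\Gamma$.

*Proof.* A fixed rectangle with at least $3N/p$ edges is $K$-empty with probability at most $(1-p)^{3N/p}\le e^{-3N}$. There are $3^N$ rectangles, and $(3/e^3)^N<0.03$ for $N\ge2$. ∎

The next lemma is the heart of the analysis. It holds for every outcome of the sample, and $\Gamma$ need not be bipartite.

**Lemma 3.3.** We have $\mu(H)\ge\mu(\Gamma)-2r$.

*Proof.* Fix a maximum matching $M^*$ of $\Gamma$. Form disjoint sets $L$ and $R$ by placing one endpoint of each edge of $M^*$ in each. We construct three sets $Z_0,Z_1,Z_2$ that together meet every edge of $M^*$.

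Let $Z_0$ be a minimum vertex cover of the bipartite graph $H[L,R]$, so that $|Z_0|\le\mu(H)$. Put $A_0:=L\setminus Z_0$ and $B_0:=R\setminus Z_0$. The rectangle $(A_0,B_0)$ is $H$-empty, and in particular it is $K'$-empty.

Since the loop of step 02 has ended, $\mu(K[A_0,B_0])<r$. So $K[A_0,B_0]$ has a vertex cover $Z_1$ with $|Z_1|<r$. Put $A_1:=A_0\setminus Z_1$ and $B_1:=B_0\setminus Z_1$. The rectangle $(A_1,B_1)$ is $K$-empty.

Since the loop of step 04 has ended, the uncovered pairs of $A_1\times B_1$ contain no matching of size $r$. So some set $Z_2$ with $|Z_2|<r$ meets all of these pairs.

Suppose that an edge $ab\in M^*$, with $a\in L$ and $b\in R$, avoids $Z_0\cup Z_1\cup Z_2$. Then $(a,b)$ lies in $A_1\times B_1$ and is covered by $\mathcal C$. Hence $ab\in U\subseteq H$, which contradicts the fact that $(A_0,B_0)$ is $H$-empty. Therefore

$$\mu(\Gamma)=|M^*|\le|Z_0|+|Z_1|+|Z_2|\le\mu(H)+2r.\qquad∎$$

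**Corollary 3.4.** If the event of Lemma 3.2 holds, then $\mu(H_{small})\ge\mu(\Gamma)-3r$.

*Proof.* Every rectangle in $\mathcal C$ is $K$-empty, so $|H|\le tr+3tN/p\le4tN/p$. Thus at most $2|H|/D\le r$ nodes have degree greater than $D$. Deleting their edges lowers the matching size by at most $r$. Now apply Lemma 3.3. ∎

**Lemma 3.5.** The algorithm makes $\tilde O\big((\rho N/(pr\epsilon))^{O(1/\theta)}\big)$ scans, where $\theta=\epsilon^2$ in general and $\theta=\epsilon$ if $\Gamma$ is bipartite. With probability at least $0.86$, its output $\tilde\mu$ satisfies

$$(1-\epsilon)\mu(\Gamma)-5r\le\tilde\mu\le\mu(\Gamma).$$

*Proof.* The algorithm stores $K'$ and $\mathcal C$, so a scan of $v$ reveals the edges of $H$ at $v$. If there are more than $D$ of them, then $v$ is isolated in $H_{small}$. Otherwise we scan each $H$-neighbor of $v$ to learn its degree. Thus $D+1$ scans give the adjacency list of $v$ in $H_{small}$, which we order by node identifier.

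The graph $H_{small}$ has maximum degree at most $D$, and $D=O(\rho N/(pr))$ by Lemma 3.1. The bound on the number of scans now follows from Theorem 2.1.

The graph $H_{small}$ is fixed before step 09 draws any random bits. So with probability at least $0.9$, the local algorithm agrees with a matching $M\subseteq H_{small}$ of size at least $(1-\epsilon)\mu(H_{small})$. Given this, Hoeffding's inequality shows that $\phi N/2$ is within $r$ of $|M|$ with probability at least $0.99$. In that case $|M|-2r\le\tilde\mu\le|M|\le\mu(\Gamma)$. Corollary 3.4 and a union bound complete the proof. ∎

## 4 Implementation

We now supply the sample and the scans in each query model. The two theorems in this section assume nothing about $\mathrm{ORS}(\cdot,\cdot)$. Each proof achieves success probability at least $0.8$, and the median of $O(\log n)$ independent runs is then correct whp. As before, $\theta=\epsilon^2$ in general and $\theta=\epsilon$ for bipartite inputs.

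### 4.1 $(1,\epsilon n)$-Approximation with Adjacency-Matrix Queries

**Theorem 4.1.** Let $n\ge10/\epsilon$, $p\in(0,1]$ and $\rho:=\mathrm{ORS}(2n,\lfloor\epsilon n/10\rfloor)$. One can whp find a $(1,\epsilon n)$-approximation to $\mu(G)$ with

$$\tilde O\Big(pn^2+n\cdot\big(\rho/(p\epsilon)\big)^{O(1/\theta)}\Big)$$

adjacency-matrix queries.

*Proof.* Run Figure 1 with $\Gamma=G$ and $r=\lfloor\epsilon n/10\rfloor$.

**Step 1: Obtaining the sample.** Select each pair of nodes independently with probability $p$, and query the selected pairs. Whp this takes $O(pn^2+\log n)$ queries.

**Step 2: Answering scans.** A scan takes $n-1$ queries. Since $n/r=O(1/\epsilon)$, Lemma 3.5 gives the stated total.

**Approximation guarantee.** The error is at most $\epsilon\mu(G)+5r\le\epsilon n/2+\epsilon n/2$. ∎

### 4.2 $(1+\epsilon)$-Approximation with Adjacency-List Queries

For a multiplicative guarantee, the slack $r$ must be small compared with $\mu(G)$. To keep the matchings of the ORS sequence of linear size, we first shrink the node set by random contraction. This is a standard device in dynamic matching; see, for example, [Kis22].

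**Theorem 4.2.** Write $\mu=\mu(G)\ge1$, and let $\gamma\in(0,1]$. There is an absolute constant $C$ such that one can whp find a $(1+\epsilon)$-approximation to $\mu$ with

$$\tilde O_\epsilon\Big(n+\frac{m}{\mu^{\gamma}}+\frac m\mu\,(\rho\mu^{\gamma})^{O(1/\theta)}\Big)$$

adjacency-list queries. Here $\rho$ is the largest value of $\mathrm{ORS}(2N,\epsilon^2N/C)$ over $N\le C\mu/\epsilon$.

*Proof.* We show how to obtain an estimate between $(1-8\epsilon)\mu$ and $\mu$. The theorem follows by dividing $\epsilon$ by $20$.

If $G$ is promised to be bipartite, first replace it by its bipartite double cover. This is two disjoint copies of $G$, so it has twice the matching size. Its bipartition is known, and a query to it costs one query to $G$.

**Step 1: Preprocessing.** Find every degree by binary search, and find $\lambda$ by Theorem 2.2. This takes $\tilde O(n)$ queries. If $\epsilon\lambda<1$, then $\mu=O(1/\epsilon)$, and reading the whole graph is within the claimed bound. Otherwise set

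$$N:=2\lceil600\lambda/\epsilon\rceil,\qquad r:=\lfloor\epsilon\lambda\rfloor,\qquad p:=\lambda^{-\gamma}.$$

Then $400\mu/\epsilon\le N=O(\mu/\epsilon)$, $r=\Omega(\epsilon^2N)$ and $r\le\min\{\epsilon\mu,\,N/2\}$.

**Step 2: Contracting the graph.** Assign each node independently to one of $N$ uniformly random buckets. In the bipartite case, use $N/2$ separate buckets for each side. Contract every bucket to a single node and discard loops. The result is a multigraph $\Gamma_0$, which is bipartite in the bipartite case. A matching of $\Gamma_0$ lifts to one of $G$, so $\mu(\Gamma_0)\le\mu$.

Fix a maximum matching $M^*$ of $G$. Call an edge of $M^*$ *lost* if one of its endpoints shares a bucket with another node of $V(M^*)$. The edges that are not lost form a matching of $\Gamma_0$. Each edge is lost with probability at most $4\mu/N\le\epsilon/100$. By Markov's inequality, $\mu(\Gamma_0)\ge(1-\epsilon)\mu$ with probability at least $0.99$.

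**Step 3: Removing heavy buckets.** A bucket is *heavy* if the degrees of its nodes in $G$ sum to more than $2m/r$. There are fewer than $r$ heavy buckets, and Step 1 tells us which they are. Obtain $\Gamma$ from $\Gamma_0$ by deleting their edges. Then $\mu(\Gamma)\ge\mu(\Gamma_0)-r$.

**Step 4: Obtaining the sample.** Select each position of each adjacency list independently with probability $p$, and query the selected positions. Let $K$ consist of the edges found that survive in $\Gamma$. Each edge of $\Gamma$ is in $K$ independently with probability at least $p$. Whp this step takes $O(m/\mu^\gamma+\log n)$ queries.

**Step 5: Answering scans.** Run Figure 1 on $\Gamma$. A heavy bucket has no edges in $\Gamma$. To scan any other bucket, read the lists of its nodes, which takes at most $2m/r=O_\epsilon(m/\mu)$ queries. We have $N/r=O(1/\epsilon^2)$ and $\mathrm{ORS}(2N,r)\le\rho$, so Lemma 3.5 gives the last term of the bound.

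**Approximation guarantee.** With probability at least $0.8$, all the events above hold. The output is then at most $\mu$, and it is at least

$$(1-\epsilon)\big((1-\epsilon)\mu-r\big)-5r\ge(1-8\epsilon)\mu.\qquad∎$$

## 5 Few Queries vs Dense Ruzsa–Szemerédi Graphs

Section 4 needs bounds on ORS sequences whose matchings have density $\mathrm{poly}(\epsilon)$, whereas $\kappa$ refers only to density $1/16$. The following product construction shows that this one density controls all the others.

**Lemma 5.1.** Let $r$ be an integer with $1\le r\le N/4$, and let $k:=\lceil N/(2r)\rceil$. Then

$$\mathrm{ORS}(N,r)\le\mathrm{ORS}(2N^k,\,N^k/8).$$

*Proof.* Let $M_1,\dots,M_t$ be an ORS sequence on a set $W$ of $N$ nodes, with $|M_i|=r$ for every $i$. Orient each edge, so that it has a *tail* and a *head*. The new node set consists of a left copy and a right copy of $W^k$.

Define $M_i'$ as follows. Take each $x\in W^k$ that has exactly one coordinate in $V(M_i)$, where that coordinate is a tail of $M_i$. Let $y$ be obtained by replacing this tail with its head. Join the left copy of $x$ to the right copy of $y$. The tuple $y$ determines $x$, so $M_i'$ is a matching.

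With $a:=2r/N\le1/2$, its size is

$$kr(N-2r)^{k-1}=N^k\cdot\frac{ka}{2}\,(1-a)^{k-1}\ge N^k\cdot\frac12\,(1-a)^{1/a}\ge\frac{N^k}{8}.$$

Here we used $k-1<1/a\le k$, and $(1-a)^{1/a}\ge1/4$ for $a\le1/2$.

Now let $i<j$, and suppose that an edge $(x,y)$ of $M_j'$ has both endpoints in $V(M_i')$. The tuples $x$ and $y$ differ in a single position $s$, and $x_sy_s\in M_j$. The tuple $x$ contains a tail of $M_i$ and $y$ contains none, so this tail is $x_s$. Likewise $y$ contains a head of $M_i$ and $x$ contains none, so this head is $y_s$. Thus an edge of $M_j$ has both endpoints in $V(M_i)$, a contradiction. Hence $M_1',\dots,M_t'$ is an ORS sequence. ∎

**Corollary 5.2.** For all fixed $\alpha\in(0,1/8]$ and $\eta>0$,

$$\mathrm{ORS}(N,\alpha N)=O_{\alpha,\eta}\big(N^{(\kappa+\eta)\lceil1/(2\alpha)\rceil}\big).$$

*Proof.* By (1), $\mathrm{ORS}(N',N'/16)=O_\eta(N'^{\,\kappa+\eta})$. For $N\ge8$, apply Lemma 5.1 with $r=\lceil\alpha N\rceil\le N/4$, and take $N'=2N^k$, where $k\le\lceil1/(2\alpha)\rceil$. ∎

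**Proof of Theorem 1.2.** Let $C_0\ge1$ be an absolute constant such that the exponents $O(1/\theta)$ in Theorems 4.1 and 4.2 are at most $C_0/\theta$. Put $\gamma:=\theta/(4C_0)$.

In both theorems, $\rho$ refers to matchings of density $\alpha=\Omega(\epsilon^2)$. Apply Corollary 5.2 with $\eta=c\epsilon^4$. Since $\kappa\le c\epsilon^4$, the exponent there is $O(c\epsilon^2)$, and this is at most $\gamma$ if $c$ is a small enough absolute constant. Hence $\rho=O_\epsilon(n^\gamma)$ in Theorem 4.1 and $\rho=O_\epsilon(\mu^\gamma)$ in Theorem 4.2.

For part 1, we may assume $n\ge10/\epsilon$, since otherwise we read the whole matrix. Take $p=n^{-\gamma}$. The number of queries is

$$\tilde O_\epsilon\big(n^{2-\gamma}+n\cdot n^{2\gamma C_0/\theta}\big)=\tilde O_\epsilon\big(n^{2-\gamma}+n^{3/2}\big)=\tilde O_\epsilon(n^{2-\gamma}).$$

For part 2, the number of queries is likewise

$$\tilde O_\epsilon\big(n+m/\mu^\gamma+m/\sqrt\mu\big)=\tilde O_\epsilon(n+m/\mu^\gamma).$$

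The $2\mu$ endpoints of a maximum matching meet every edge, so $m\le2\mu n$ and $\mu\ge d/4$. It follows that $m/\mu^\gamma=O(nd^{1-\gamma})$. ∎

**Proof of Corollary 1.3.** Take $c':=1/(8C_0)$. If $\kappa\le c\epsilon^4$, then both algorithms of Theorem 1.2 make $\tilde O_\epsilon(n^{2-2c'\theta})$ queries, and both have additive error at most $\epsilon n$. So the assumed lower bound forces $\kappa>c\epsilon^4$. By (1), $\mathrm{ORS}(N,N/16)\ge N^{c\epsilon^4}$ for infinitely many $N$. ∎

## A Earth Mover's Distance

We use the unfolding theorem of [KLST01]. Let a bipartite graph have integer weights $w(u,v)\in\{0,\dots,T\}$. Replace each node $u$ by copies $u^1,\dots,u^T$, and join $u^i$ to $v^j$ exactly when $i+j=w(u,v)+1$. Then the maximum matching size of the new graph equals the maximum weight of a matching in the original graph.

**Proof of Theorem 1.4.** Let $\sigma$ be the minimum average cost. Set $T:=\lceil1/\epsilon\rceil$ and $w(u,v):=\lfloor T(1-\mathrm{cost}(u,v))\rfloor$, and let $w^*$ be the maximum weight of a matching.

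The bipartite graph is complete and its weights are nonnegative, so $w^*$ is attained by a perfect matching. Hence

$$Tn(1-\sigma)-n\le w^*\le Tn(1-\sigma).$$

The unfolded graph is bipartite and has $2Tn$ nodes. An adjacency-matrix query to it takes at most one cost query. By Theorem 1.2, $\tilde O_\epsilon(n^{2-\Omega(\epsilon)})$ queries give whp an estimate $\tilde w$ within $2\epsilon Tn$ of $w^*$. Then $1-\tilde w/(Tn)$ is within $2\epsilon+1/T\le3\epsilon$ of $\sigma$. ∎
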